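\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\h}{\hbar}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calv}{\mathcal V}
\newcommand{\calt}{\mathcal T}
\newcommand{\cals}{\mathcal S}
\newcommand{\calo}{\mathcal O}
\newcommand{\caln}{\mathcal N}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Euler}{\operatorname{Euler}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the mirror theorem\\ for toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Givental's mirror theorem, equivariant and
non-equivariant, for non-negative complete intersections in projective toric
manifolds. After a shift of the equivariant parameters, Givental's
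polynomiality condition alone determines the $J$-function from its
asymptotics. The recursion relations of the original proof and the quantum
Lefschetz theorem are not needed.
\end{abstract}

{\bf 0. Introduction.}
Consider a non-singular projective toric variety $X=\CC^N/\!/T^k$ of Picard
number $k$. Let $u_1,\dots,u_N$ be the classes of its toric divisors and
$p=(p_1,\dots,p_k)$ a basis of $H^2(X,\ZZ)$. Let $\calv$ be a direct sum of
$l\geq 0$ nef line bundles with first Chern classes $v_1,\dots,v_l$, and let
$Y\subset X$ be a non-singular subvariety of codimension $l$ cut out by a
section of $\calv$.

The classes $d\in H_2(X,\ZZ)=\ZZ^k$ that are non-negative on all nef divisors
form a semigroup $\Lambda$. Put
\[ D_j(d)=\int_d u_j,\qquad L_a(d)=\int_d v_a,\qquad
\deg q^d=\sum_j D_j(d)-\sum_a L_a(d). \]
As in \cite[Section 6]{G2}, we call $Y$ and the pair $(X,\calv)$
{\em non-negative} if the first Chern class $\sum u_j-\sum v_a$ is nef on $X$,
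that is, if $\deg q^d\geq 0$ for all $d\in\Lambda$.

We write $M_{r,d}$ for the moduli space of genus $0$, degree $d$ stable maps to
$M$ with $r$ marked points. On $M_{1,d}$ we have the evaluation map $\ev$ and
the first Chern class $\psi$ of the cotangent line at the marked point. The
push-forward $\ev_*$ is taken with the virtual fundamental class. The mirror
theorem compares two series with coefficients in $H^*(Y,\QQ)$. The first is
\[ J_Y(t_0,\log q)=e^{(t_0+p\log q)/\h}
\Big(1+\sum_{0\neq\gamma\in H_2(Y)}q^{i_*\gamma}\,
\ev_*\frac{1}{\h(\h-\psi)}\Big), \]
where $\ev\colon Y_{1,\gamma}\to Y$, and $i\colon Y\to X$ is the inclusion.
The second is the restriction to $Y$ of
\[ I(t_0,\log q)=e^{(t_0+p\log q)/\h}\,\Psi,\qquad
\Psi=\sum_{d\in\Lambda}q^d\,
\prod_{a=1}^l(v_a)_{L_a(d)}\prod_{j=1}^N(u_j)_{D_j(d)}^{-1}. \tag{$*$} \]
Here $(x)_n=\prod_{s=1}^n(x+s\h)$ for $n\geq0$, and
$(x)_n^{-1}=\prod_{s=n+1}^0(x+s\h)$ for $n<0$. Denominators are expanded in
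powers of $1/\h$.

\medskip

{\bf Theorem 0.1} (Givental \cite{G2}). {\em Suppose that $Y$ is non-negative.
There are series $f_0$, $f=(f_1,\dots,f_k)$ of degree $0$ and $h$ of degree $1$
in $\QQ[[\Lambda]]$, without constant terms, such that for all
$b\in H^*(X,\QQ)$}
\[ \int_Y b\ I(t_0,\log q)=\int_Y b\ J_Y(t_0+\h f_0+h,\ \log q+f). \]

In other words, the change of variables identifies $I$ with the orthogonal
projection of $J_Y$ to the subring of $H^*(Y,\QQ)$ generated by the $u_j$.

\medskip

The theorem is a limit of an equivariant one. Let $T=(\CC^*)^{N+l}$ act on
$(X,\calv)$ by scaling the $N$ coordinates and the $l$ summands of $\calv$. We
have $H^*(BT,\QQ)=\QQ[\lambda]$ with $\lambda=(\lambda_1,\dots,\lambda_{N+l})$,
and our classes lift to $H^2_T(X)$ so that
\[ u_j=m_j\cdot p-\lambda_j,\qquad v_a=\ell_a\cdot p-\lambda_{N+a},
\qquad m_j,\ \ell_a\in\ZZ^k. \]
From now on $\Psi$ is understood equivariantly, and $I_\calv$ denotes the
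corresponding series $(*)$. Let $\calv'_d$ be the vector bundle on $X_{1,d}$
whose fiber at $\varphi\colon(C,x)\to X$ is $H^0(C,\varphi^*\calv(-x))$. Put
\[ J_\calv(t_0,\log q)=e^{(t_0+p\log q)/\h}\,\cals,\qquad
\cals=1+\sum_{d\neq0}q^d\,\ev_*\frac{\Euler(\calv'_d)}{\h(\h-\psi)}. \]

{\bf Theorem 0.2} (Givental \cite{G2}). {\em Suppose that $(X,\calv)$ is
non-negative. There are series $f_0,f_1,\dots,f_k,g_1,\dots,g_{N+l}$ of degree
$0$ and $h$ of degree $1$ in $\QQ[[\Lambda]]$, without constant terms, such
that}
\[ I_\calv(t_0,\log q)=
J_\calv\Big(t_0+\h f_0+h+\sum_j\lambda_jg_j,\ \log q+f\Big). \]

{\em Remarks.} 1) In \cite{G2} the $J$-functions are introduced with two marked
points and the kernel $1/(\h-\psi)$. The string equation turns that definition
into the one above.

2) The sum $\sum\lambda_jg_j$ includes the $l$ fiberwise parameters, as does
the change of variables constructed in \cite[Section 7]{G2}.

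\medskip

The proof rests on one bilinear condition. To each fixed point $\alpha\in X$ we
attach a pairing
\[ \lan F,F'\ran_\alpha=\sum_{\beta\in X^T}
q^{d_\beta}\,w_\beta\,F_\beta\,\ol{F'_\beta} \]
with explicit coefficients $w_\beta$. The bar reverses the sign of $\h$
{\em and shifts $\lambda_j$ by $-\h$} for each divisor $u_j$ passing through
$\alpha$. The condition says that the pairings of $F$ with itself and with its
first derivatives have polynomial coefficients. It holds for $\cals$ and for
$\Psi$, because these pairings are integrals over two compactifications of the
space of sections of an $X$-bundle over $\CC P^1$. Owing to the shift,
$d_\beta\neq0$ for all $\beta\neq\alpha$. The term of $\alpha$ therefore leads,
and a few lines show that the condition determines $F$ from $F$ modulo
$\h^{-2}$.

\medskip

Let us compare this with the earlier proofs. Givental \cite{G1,G2} uses
polynomiality without the shift and for derivatives of all orders. That
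condition holds even for $F=1$, so he supplements it with recursion relations
for the residues at the non-zero poles in $\h$. The recursion has to be derived
from multiple covers of invariant curves, verified for $\Psi$, and carried
through the changes of variables. Information about these residues is also
used by Lian, Liu and Yau \cite{LLY}, Brown \cite{Br}, Coates, Corti, Iritani
and Tseng \cite{CCIT}, and Ciocan-Fontanine and Kim \cite{CK}. Zhou \cite{Zh}
avoids it by constructing master spaces for quasimaps.

The shortest earlier proof known to us, and the closest to ours, is Iritani's
\cite{Ir}. He discovered that the shift operators of \cite{OP,BMO}, which
refine Seidel's construction \cite{Se}, determine the genus $0$ invariants of a
toric manifold. His argument uses big quantum cohomology, its fundamental
solution and the unitarity of that solution, and obtains the mirror map by
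integrating commuting vector fields. It treats the case $l=0$. To reach
complete intersections one adds the quantum Lefschetz theorem \cite{CG}.

Several of these works prove more than Theorems 0.1 and 0.2. For these two
theorems our argument needs less. It computes no residues or multiple covers,
makes no use of the quantum product, its differential equation or the
Lagrangian cone, and is the same for all $l$.

Most of the ingredients are borrowed. The plan of the proof, the toric map
spaces, and the unshifted versions of Propositions 4.1, 5.1 and 6.1 are
Givental's. Section 4 is the localization of \cite[Theorem 3.14]{Ir}, with the
marked points removed and an Euler class inserted. Factorizations like that of
Section 5 are familiar from gauge theories on the sphere \cite{BZ,CCP}. Solving
two bilinear identities for two unknown coefficients, as in Proposition 3.1, is
the way Nakajima and Yoshioka \cite{NY} use their blow-up equations. What we
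believe to be new is the characterization of $\cals$ by shifted polynomiality,
and the resulting proof. We quote only the general facts listed in Sections 1
and 2 and the Atiyah--Bott formula \cite{AB}.

\bigskip

{\bf 1. Stable maps.}
Let a torus $G$ act on a non-singular projective variety $M$. We abbreviate
$H^0-H^1$ to $H^\bullet$, and similarly for $\mathrm{Ext}$.

(1) The stack $M_{r,d}$ is proper and has an equivariant virtual fundamental
class $[M_{r,d}]$. Integrals of equivariant cohomology classes over $[M_{r,d}]$
lie in the polynomial ring $H^*(BG,\QQ)$. The virtual tangent space at
$\varphi\colon(C,x)\to M$ is
\[ \calt(C,x,\varphi)=H^\bullet(C,\varphi^*TM)-
\mathrm{Ext}^\bullet(\Omega_C(x),\calo_C). \]

(2) (Virtual localization \cite{GP}; see \cite{Liu} for toric targets.) Suppose
that $M$ is toric and that $G$ maps onto its open torus. Then the fixed stack
$M_{r,d}^G$ is smooth, and
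\[ \int_{[M_{r,d}]}A=\int_{M_{r,d}^G}\frac{A}{\Euler(\calt^{\mov})}, \]
where $\calt^{\mov}$ is the part of $\calt$ with non-zero weights.

(3) If a vector bundle $\calv$ on $M$ is generated by global sections, then
$H^1(C,\varphi^*\calv)=0$, and the spaces $H^0(C,\varphi^*\calv)$ form a vector
bundle $\calv_d$ on $M_{r,d}$. For $r=1$ there is an exact sequence of vector
bundles $0\to\calv'_d\to\calv_d\to\ev^*\calv\to0$.

(4) (\cite{KKP}.) If $i\colon Y\to M$ is the non-singular zero locus of a
regular section of such a bundle, then non-equivariantly
$\sum_{i_*\gamma=d}[Y_{r,\gamma}]$ pushes forward to
$\Euler(\calv_d)\cap[M_{r,d}]$.

\bigskip

{\bf 2. Toric manifolds.}
The torus $T^k=(\CC^*)^k$ acts on the coordinate $z_j$ of $\CC^N$ by the
character $m_j$. Fix an ample class $\omega\in H^2(X,\ZZ)=\ZZ^k$. A {\em vertex}
is a $k$-element set $\beta\subset\{1,\dots,N\}$ such that $\omega$ lies in the
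cone spanned by the $m_j$, $j\in\beta$. The following facts are standard (see
\cite{CLS}).

(1) The $m_j$ lie in an open half-space, and $\omega$ does not lie in a cone
spanned by fewer than $k$ of them. For each vertex $\beta$, the $m_j$ with
$j\in\beta$ form a basis of $\ZZ^k$. The variety $X$ is the quotient by $T^k$
of the set of $z\in\CC^N$ such that $\{j: z_j\neq0\}$ contains a vertex.

(2) The fixed points of $T$ in $X$ correspond to the vertices: the point
$\beta$ is given by $z_j=0$ for $j\notin\beta$. The restriction $p(\beta)$ of
$p$ to this point is determined by $u_j(\beta)=0$, $j\in\beta$. The weights of
$T_\beta X$ are the non-zero linear forms $u_j(\beta)$, $j\notin\beta$. A class
in $H^*_T(X,\QQ)$ is determined by its restrictions to the fixed points.

(3) The nef cone is the intersection of the cones of all vertices. Hence
\[ \Lambda_\beta:=\{d\in\ZZ^k: D_j(d)\geq0\text{ for all }j\in\beta\}
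\subset\Lambda. \]
The function $\omega\cdot d$ is positive on $\Lambda-0$, and takes each value
only finitely many times there.

(4) On a non-singular projective toric variety, a line bundle of non-negative
degree on every invariant curve is generated by global sections.

\bigskip

{\bf 3. The shifted pairing.}
For linear forms $x,y$ in $(\lambda,\h)$ with $x-y=n\h$, $n\in\ZZ$, put
\[ [y,x]=\begin{cases}
y\,(y+\h)\cdots(x-\h)\,x, & n\geq0,\\
1, & n=-1,\\
\big((x+\h)(x+2\h)\cdots(y-\h)\big)^{-1}, & n\leq-2.
\end{cases} \]
Suppose that a torus acts on $\CC P^1$ with the tangent weight $\h$ at $0$. An
equivariant line bundle with the weights $x$ at $0$ and $y$ at $\infty$ has
degree $n$, and $[y,x]$ is the Euler class of its cohomology $H^\bullet$.

Fix a vertex $\alpha$. Put $\eps_j=1$ for $j\in\{1,\dots,N\}-\alpha$, and
$\eps_j=0$ for all other $j\leq N+l$. Define an involution of the field
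$K=\QQ(\lambda,\h)$ by
\[ \ol{\h}=-\h,\qquad \ol{\lambda_j}=\lambda_j-\eps_j\h, \]
and extend it coefficientwise to $K[[\Lambda]]$. Let $x\neq0$ be an integral
linear form in $\lambda$. Cutting a product into three consecutive parts gives
\[ [\,\ol x-n''\h,\ x+n'\h\,]=(x)_{n'}\ [\,\ol x,x\,]\ \ol{(x)_{n''}}
\qquad\text{for all } n',n''\in\ZZ. \tag{3.1} \]

For each vertex $\beta$ define $d_\beta\in\Lambda_\beta$ by the equations
$D_j(d_\beta)=\eps_j$, $j\in\beta$. Note that {\em $d_\beta=0$ if and only if
$\beta=\alpha$}. Applying the bar to the equations
$m_j\cdot p(\beta)=\lambda_j$, $j\in\beta$, we find
\[ \begin{gathered}
\ol{p(\beta)}=p(\beta)-d_\beta\h,\qquad
\ol{v_a(\beta)}=v_a(\beta)-L_a(d_\beta)\h,\\
\ol{u_j(\beta)}=u_j(\beta)-(D_j(d_\beta)-\eps_j)\h.
\end{gathered} \tag{3.2} \]
We may therefore put
\[ w_\beta=\frac{\prod_{a}\ [\,\ol{v_a(\beta)},\,v_a(\beta)\,]}
{\prod_{j\notin\beta}\ [\,\ol{u_j(\beta)},\,u_j(\beta)\,]}\ \in K. \]
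In particular, $w_\alpha=\prod_av_a(\alpha)$ is non-zero and independent of
$\h$.

We work with collections $F=(F_\beta)$ of series
$F_\beta=\sum_dF_{\beta,d}\,q^d\in K[[\Lambda]]$, one for each vertex. Put
$\theta_i=q_i\,\partial/\partial q_i$ and
\[ (\nabla_iF)_\beta=(p_i(\beta)+\h\theta_i)F_\beta,\qquad
\lan F,F'\ran_\alpha=\sum_\beta q^{d_\beta}\,w_\beta\,F_\beta\,\ol{F'_\beta}. \]
The bar, the degrees $d_\beta$ and the factors $w_\beta$ all depend on $\alpha$.

We call $F$ {\em admissible} if $F_{\beta,0}=1$ for all $\beta$ and if, for
every vertex $\alpha$, all coefficients of the series
\[ \lan F,F\ran_\alpha,\quad\lan\nabla_1F,F\ran_\alpha,\quad\dots,\quad
\lan\nabla_kF,F\ran_\alpha \]
belong to $\QQ[\lambda,\h]$. Below, $O(\h^{-2})$ refers to the expansion of
each coefficient at $\h=\infty$ with $\lambda$ fixed.

\medskip

{\bf Proposition 3.1.} {\em If $F$ and $F'$ are admissible and
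$F-F'=O(\h^{-2})$, then $F=F'$.}

{\em Proof.} Otherwise choose $\alpha$ and $d$ with
$\delta=F_{\alpha,d}-F'_{\alpha,d}\neq0$ and with $\omega\cdot d$ as small as
possible. Then $d\neq0$, say $d_i\neq0$. Consider the coefficients of $q^d$ in
$\lan F,F\ran_\alpha-\lan F',F'\ran_\alpha$ and in
$\lan\nabla_iF,F\ran_\alpha-\lan\nabla_iF',F'\ran_\alpha$. The terms that involve
only coefficients of $F,F'$ of smaller $\omega$-degree cancel. They include all
terms with $\beta\neq\alpha$, since then $d_\beta\neq0$. What remains is
\[ w_\alpha\,(\delta+\ol\delta)\qquad\text{and}\qquad
w_\alpha\,p_i(\alpha)\,(\delta+\ol\delta)+w_\alpha\,d_i\,\h\,\delta. \]
Both are polynomials, so $\h\delta\in\QQ(\lambda)[\h]$. But
$\h\delta=O(\h^{-1})$, and hence $\delta=0$, a contradiction. $\square$

\medskip

{\bf Example: the projective line.} Let $X=\CC P^1$, $l=0$, $\alpha=\{1\}$,
$\beta=\{2\}$, and $x=\lambda_1-\lambda_2$. Then $d_\beta=1$ and
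$w_\beta=1/(x(x+\h))$. The coefficient of $q$ in
$\lan\nabla F,F\ran_\alpha-\lambda_1\lan F,F\ran_\alpha$ equals
$\h F_{\alpha,1}-1/(x+\h)$. An admissible $F=1+O(\h^{-2})$ must therefore have
$F_{\alpha,1}=1/(\h(x+\h))$, in agreement with $(*)$. The residue at $\h=-x$,
which in \cite{G2} is supplied by the recursion, is here forced by
polynomiality.

\bigskip

{\bf 4. Twisted graph spaces.}
For $d\neq0$ let $\Phi_{\beta,d}$ be the part of the fixed stack $X_{1,d}^T$ on
which $\ev=\beta$. By virtual localization, the restriction of $\cals$ to
$\beta$ has the coefficients
\[ \cals_{\beta,d}=\int_{\Phi_{\beta,d}}
\frac{\Euler(\calv'_d)\ \Euler(T_\beta X)}
{\h\,(\h-\psi)\ \Euler(\calt^{\mov})}. \tag{4.1} \]
On each component of $\Phi_{\beta,d}$ the class $\psi$ is a weight plus a
nilpotent class, so $\cals_{\beta,d}\in K$. For $d=0$ we take $\Phi_{\beta,0}$
to be a point and the integrand to be $1$.

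Fix a vertex $\alpha$. Apply the quotient construction of $X$ to each fiber of
the vector bundle $\bigoplus_{j=1}^N\calo(-\eps_j)$ over $\CC P^1$. The result
is a non-singular projective toric variety $E$, fibered over $\CC P^1$ with the
fiber $X$. It is one of the bundles of \cite{Se}. Let $G=T\times\CC^*$, where
$\CC^*$ rotates $\CC P^1$ with the tangent weight $\h$ at $0$, and acts on
$\calo(-\eps_j)$ with the weight $0$ at $0$, hence $\eps_j\h$ at $\infty$. Then
$G$ maps onto the open torus of $E$. The classes $p_i$ and the bundle $\calv$
come from characters of $T^k$ and of $T$, so they extend $G$-equivariantly to
$E$. We keep their names.

The $j$-th coordinate line has the weight $-\lambda_j$ over $0$ and
$-\lambda_j+\eps_j\h=-\ol{\lambda_j}$ over $\infty$. The tangent weights of the
base at these points are $\h$ and $\ol\h$. Thus the fiber $E_0$ is $X$ with its
$T$-action, and {\em any equivariant computation in the fiber $E_\infty$ is
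obtained from the same computation in $E_0$ by applying the bar.}

Each vertex $\beta$ gives an invariant section
$\Sigma_\beta=\{z_j=0,\ j\notin\beta\}$ of $E$. All other invariant irreducible
curves lie in $E_0$ or $E_\infty$. By (3.2) the degree of $p$ on $\Sigma_\beta$
is $d_\beta\in\Lambda$. Hence $\calv$ is generated by global sections on $E$.
The normal bundle $\caln$ of $\Sigma_\beta$ is the sum over $j\notin\beta$ of
line bundles with the weights $u_j(\beta)$ at $0$ and $\ol{u_j(\beta)}$ at
$\infty$. Therefore
\[ w_\beta=\frac{\Euler H^0(\Sigma_\beta,\calv)}
{\Euler H^\bullet(\Sigma_\beta,\caln)}. \tag{4.2} \]

For $d\in\Lambda$, the {\em twisted graph space} $\Gamma_d$ is the moduli space
of genus $0$ stable maps $\varphi\colon C\to E$ without marked points that have
degree $1$ over $\CC P^1$ and satisfy $\int_C\varphi^*p=d$. Integration along
the fibers of the universal curve defines the classes
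\[ \kappa_i=\int_C\varphi^*\big(p_i\,[E_0]\big)\ \in H^2_G(\Gamma_d,\QQ). \]

{\bf Proposition 4.1.} {\em We have
\[ \lan\cals,\cals\ran_\alpha=\sum_{d\in\Lambda}q^d
\int_{[\Gamma_d]}\Euler(\calv_d),\qquad
\lan\nabla_i\cals,\cals\ran_\alpha=\sum_{d\in\Lambda}q^d
\int_{[\Gamma_d]}\kappa_i\Euler(\calv_d). \]
Consequently $\cals$ is admissible.}

{\em Proof.} A $G$-fixed map in $\Gamma_d$ has exactly one component that
dominates $\CC P^1$, and this component maps isomorphically onto some
$\Sigma_\beta$. The rest of $C$ consists of a $T$-fixed one-pointed stable map
$\varphi'\colon(C',x')\to E_0$ of degree $d'$ attached at $0$, and another one,
$\varphi''\colon(C'',x'')\to E_\infty$ of degree $d''$, attached at $\infty$.
By stability, a tail of degree $0$ is absent. Thus
\[ \Gamma_d^G=\coprod_{\beta}\ \coprod_{d'+d_\beta+d''=d}
\Phi_{\beta,d'}\times\Phi_{\beta,d''}. \]

For the bare section we have $\calt=H^\bullet(\Sigma_\beta,\caln)$ and
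$\calv_d=H^0(\Sigma_\beta,\calv)$. Attaching the tail $C'$ has three effects.

(a) It adds $H^0(C',\varphi^*\calv(-x'))=\calv'_{d'}$ to $\calv_d$.

(b) It adds $H^\bullet(C',\varphi^*TE(-x'))=H^\bullet(C',\varphi^*TX)-T_\beta X$
to the first term of $\calt$. The normal bundle of $E_0$ contributes nothing,
since it is trivial and $\calo_{C'}(-x')$ has no cohomology.

(c) It adds to the second term of $\calt$ the corresponding term for $(C',x')$,
the line $T_0\CC P^1$ that moves the point of attachment, and the line
$T_0\CC P^1\otimes T_{x'}C'$ that smooths the node.

Altogether $\calt$ grows by
\[ \calt(C',x',\varphi')-T_\beta X+T_0\CC P^1+T_0\CC P^1\otimes T_{x'}C', \]
where $\varphi'$ is regarded as a map to $X$. The last three terms have
non-zero weights, and their Euler classes are $\Euler(T_\beta X)$, $\h$ and
$\h-\psi$. So the tail $C'$ multiplies $\Euler(\calv_d)/\Euler(\calt^{\mov})$ by
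the integrand of (4.1) for $d'$. In the same way $C''$ multiplies it by the bar
of the integrand for $d''$. The weights $u_j(\beta)+s\h$ of
$H^\bullet(\Sigma_\beta,\caln)$ are non-zero too. By (4.2), the locus
$\Phi_{\beta,d'}\times\Phi_{\beta,d''}$ therefore contributes
\[ \cals_{\beta,d'}\ w_\beta\ \ol{\cals_{\beta,d''}} \]
to $\int_{[\Gamma_d]}\Euler(\calv_d)$. This proves the first formula.

On this locus $\kappa_i=p_i(\beta)+d'_i\h$. Indeed, $\Sigma_\beta$ meets $E_0$
transversally at $\beta$ and contributes $p_i(\beta)$, while the class $[E_0]$
restricts to $\h$ on $C'$ and to $0$ on $C''$. This proves the second formula.
The integrals over $[\Gamma_d]$ lie in $H^*(BG,\QQ)=\QQ[\lambda,\h]$, so
$\cals$ is admissible. $\square$

\bigskip

{\bf 5. Twisted toric map spaces.}
Sections of $E$ can also be written in homogeneous coordinates. For
$d\in\Lambda$ put $n_j=D_j(d)-\eps_j$, and let $T^k$ act on the $j$-th summand of
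\[ W_d=\bigoplus_{j=1}^NH^0(\CC P^1,\calo(n_j)) \]
by the character $m_j$. Let $Z_d$ be the quotient by $T^k$ of the set of
$z\in W_d$ such that $\{j:z_j\neq0\}$ contains a vertex. By fact (1) of
Section 2, this set is the $\omega$-semistable locus, $T^k$ acts on it freely,
and $W_d$ has no non-constant invariant functions. Hence $Z_d$ is a
non-singular projective toric variety, possibly empty.

Let $z_{j,s}$, $0\leq s\leq n_j$, be the monomial coordinates on $W_d$. The
diagonal torus of $W_d$ acts on $Z_d$, and the hypersurface $z_{j,s}=0$ has the
equivariant class $m_j\cdot p-\mu_{j,s}$, where the $\mu_{j,s}$ are the
equivariant parameters. A fixed point is given by a vertex $\beta$ and by one
non-zero coordinate $z_{j,r_j}$ for each $j\in\beta$. At this point
$m_j\cdot p=\mu_{j,r_j}$ for $j\in\beta$, and the tangent weights are the forms
$m_j\cdot p-\mu_{j,s}$ of the remaining coordinates. We specialize
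\[ \mu_{j,s}=\lambda_j+s\h. \]
Writing $u_j=m_j\cdot p-\lambda_j$ and $v_a=\ell_a\cdot p-\lambda_{N+a}$ on $Z_d$
as on $X$, we put
\[ R_d=\prod_a\,[\,v_a-L_a(d)\h,\ v_a\,]
\prod_{j:\,n_j<0}[\,u_j-n_j\h,\ u_j\,]^{-1}. \]
Since $L_a(d)\geq0$, this is a polynomial in $(p,\lambda,\h)$.

\medskip

{\bf Proposition 5.1.} {\em We have
\[ \lan\Psi,\Psi\ran_\alpha=\sum_{d\in\Lambda}q^d\int_{Z_d}R_d,\qquad
\lan\nabla_i\Psi,\Psi\ran_\alpha=\sum_{d\in\Lambda}q^d\int_{Z_d}p_i\,R_d. \]
Consequently $\Psi$ is admissible.}

{\em Proof.} Given a fixed point $(\beta,r)$, define $d'$ by $D_j(d')=r_j$ for
$j\in\beta$, and put $d''=d-d_\beta-d'$. Then $D_j(d'')=n_j-r_j$ for
$j\in\beta$. The fixed points thus correspond to the triples $(\beta,d',d'')$
with $d',d''\in\Lambda_\beta$ and $d'+d_\beta+d''=d$.

At such a point $p=p(\beta)+d'\h$, and (3.2) gives
\begin{align*}
u_j&=u_j(\beta)+D_j(d')\h, & u_j-n_j\h&=\ol{u_j(\beta)}-D_j(d'')\h,\\
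v_a&=v_a(\beta)+L_a(d')\h, & v_a-L_a(d)\h&=\ol{v_a(\beta)}-L_a(d'')\h.
\end{align*}
The tangent weights $u_j-s\h$ remain non-zero after our specialization. So the
contribution of the point to $\int_{Z_d}R_d$ in the Atiyah--Bott formula is
\[ \prod_a\,[\,v_a-L_a(d)\h,\ v_a\,]\ \Big/\
\prod_{j=1}^N\,[\,u_j-n_j\h,\ u_j\,], \]
where the single zero factor is omitted from each bracket with $j\in\beta$. Such
a bracket becomes $(0)_{D_j(d')}\,\ol{(0)_{D_j(d'')}}$. Splitting all the other
brackets by (3.1), we find that the contribution equals
\[ \Psi_{\beta,d'}\ w_\beta\ \ol{\Psi_{\beta,d''}}. \]
Since $(0)_n^{-1}=0$ for $n<0$, the series $\Psi_\beta$ is supported in
$\Lambda_\beta$. The sum over the fixed points is therefore the coefficient of
$q^d$ in $\lan\Psi,\Psi\ran_\alpha$. Inserting $p_i$ multiplies each
contribution by $p_i(\beta)+d'_i\h$, which gives the second formula. The
integrals are polynomials because $Z_d$ is compact. $\square$

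\bigskip

{\bf 6. The change of variables.}
Let $f_0,f_1,\dots,f_k,h,g_1,\dots,g_{N+l}\in\QQ[[\Lambda]]$ be any series
without constant terms. Put $\tau=\h f_0+h+\sum_j\lambda_jg_j$ and
\[ \widetilde F_\beta(q)=e^{(\tau+f\cdot p(\beta))/\h}\,F_\beta(qe^f), \]
where the substitution $q\mapsto qe^f$ sends $q^d$ to $q^de^{f\cdot d}$.

\medskip

{\bf Proposition 6.1.} {\em If $F$ is admissible, then so is $\widetilde F$.}

{\em Proof.} By (3.2), the sum of the exponent $(\tau+f\cdot p(\beta))/\h$ and
its bar is $2f_0+\sum\eps_jg_j+f\cdot d_\beta$. The last term turns
$q^{d_\beta}$ into $(qe^f)^{d_\beta}$. Hence, for any $F'$,
\[ \lan\widetilde{F'},\widetilde F\ran_\alpha(q)=
e^{2f_0+\sum\eps_jg_j}\ \lan F',F\ran_\alpha(qe^f). \]
This series has polynomial coefficients when $F'=F$ or $F'=\nabla_rF$. It remains
to note that the pairing is linear in its first argument and that, by the chain
rule,
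\[ \nabla_i\widetilde F=(\theta_i\tau)\,\widetilde F+\widetilde{\nabla_iF}+
\sum_{r=1}^k(\theta_if_r)\,\widetilde{\nabla_rF}. \qquad\square \]

\medskip

Non-negativity of $(X,\calv)$ has not been used so far.

\medskip

{\em Proof of Theorem 0.2.} The coefficient of $q^d$ in $\Psi$ is
$\h^{-\deg q^d}$ times a power series in the $u_j/\h$ and $v_a/\h$ with rational
coefficients, and it equals $1$ for $d=0$. Since $\deg q^d\geq0$, we can write
\[ \Psi=e^{f_0}\Big(1+\frac{h+\sum_j\lambda_jg_j+f\cdot p}{\h}\Big)
+O(\h^{-2}) \]
with $f_0,f_i,g_j$ of degree $0$ and $h$ of degree $1$, all without constant
terms. Form $\widetilde\cals$ with these series. As $\cals=1+O(\h^{-2})$, we have
$\widetilde\cals-\Psi=O(\h^{-2})$. The series $\widetilde\cals$ is admissible by
Propositions 4.1 and 6.1, and $\Psi$ is admissible by Proposition 5.1. By
Proposition 3.1 they agree at every fixed point, so
\[ \Psi(q)=e^{(\tau+f\cdot p)/\h}\,\cals(qe^f). \]
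Multiplication by $e^{(t_0+p\log q)/\h}$ gives the theorem. $\square$

\medskip

{\em Proof of Theorem 0.1.} The coefficient of each $q^d\h^{-n}$ in the last
identity lies in $H^*_T(X,\QQ)$, so we may set $\lambda=0$. Then $I_\calv$
becomes $I$, and $\tau$ becomes $\h f_0+h$. By facts (3) and (4) of Section 1
and the projection formula,
\[ \int_Yb\ J_Y=\int_Xb\ \Euler(\calv)\ J_\calv\big|_{\lambda=0}
=\int_Yb\ J_\calv\big|_{\lambda=0} \]
for all $b\in H^*(X,\QQ)$. The theorem follows. $\square$

\begin{thebibliography}{CCIT}

\bibitem[AB]{AB} M. Atiyah, R. Bott, {\em The moment map and equivariant
cohomology.} Topology 23 (1984), 1--28.

\bibitem[BZ]{BZ} F. Benini, A. Zaffaroni, {\em A topologically twisted index for
three-dimensional supersymmetric theories.} JHEP 07 (2015), 127.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik, A. Okounkov, {\em Quantum cohomology
of the Springer resolution.} Adv. Math. 227 (2011), 421--458.

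\bibitem[Br]{Br} J. Brown, {\em Gromov--Witten invariants of toric fibrations.}
IMRN (2014), 5437--5482.

\bibitem[CK]{CK} I. Ciocan-Fontanine, B. Kim, {\em Wall-crossing in genus zero
quasimap theory and mirror maps.} Algebr. Geom. 1 (2014), 400--448.

\bibitem[CCP]{CCP} C. Closset, S. Cremonesi, D. Park, {\em The equivariant
A-twist and gauged linear sigma models on the two-sphere.} arXiv:1504.06308.

\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, {\em A mirror
theorem for toric stacks.} Compos. Math. 151 (2015), 1878--1912.

\bibitem[CG]{CG} T. Coates, A. Givental, {\em Quantum Riemann--Roch, Lefschetz
and Serre.} Ann. of Math. 165 (2007), 15--53.

\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, {\em Toric varieties.}
Grad. Stud. Math. 124, AMS, 2011.

\bibitem[G1]{G1} A. Givental, {\em Equivariant Gromov--Witten invariants.}
IMRN (1996), 613--663.

\bibitem[G2]{G2} A. Givental, {\em A mirror theorem for toric complete
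intersections.} Progr. Math. 160, Birkh\"auser, 1998, 141--175;
alg-geom/9701016.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, {\em Localization of virtual
classes.} Invent. Math. 135 (1999), 487--518.

\bibitem[Ir]{Ir} H. Iritani, {\em Shift operators and toric mirror theorem.}
Geom. Topol. 21 (2017), 315--343; arXiv:1411.6840.

\bibitem[KKP]{KKP} B. Kim, A. Kresch, T. Pantev, {\em Functoriality in
intersection theory and a conjecture of Cox, Katz, and Lee.} J. Pure Appl.
Algebra 179 (2003), 127--136.

\bibitem[LLY]{LLY} B. Lian, K. Liu, S.-T. Yau, {\em Mirror principle I, II,
III.} Asian J. Math. 1 (1997), 729--763; 3 (1999), 109--146 and 771--800.

\bibitem[Liu]{Liu} C.-C. M. Liu, {\em Localization in Gromov--Witten theory and
orbifold Gromov--Witten theory.} arXiv:1107.4712.

\bibitem[NY]{NY} H. Nakajima, K. Yoshioka, {\em Instanton counting on blowup I.}
Invent. Math. 162 (2005), 313--355.

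\bibitem[OP]{OP} A. Okounkov, R. Pandharipande, {\em The quantum differential
equation of the Hilbert scheme of points in the plane.} Transform. Groups 15
(2010), 965--982.

\bibitem[Se]{Se} P. Seidel, {\em $\pi_1$ of symplectic automorphism groups and
invertibles in quantum homology rings.} Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem[Zh]{Zh} Y. Zhou, {\em Quasimap wall-crossing for GIT quotients.}
Invent. Math. 227 (2022), 581--660.

\end{thebibliography}

\end{document}
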